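\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\jt}[1]{\langle #1\rangle}

\begin{document}

\title{Large data global well-posedness and the scattering threshold\\ of the quintic focusing NLS--Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\quad We prove that the $L^2$-critical focusing equation
$i\partial_tu+\partial_x^2u+\Pi(|u|^4u)=0$, where $\Pi$ is the Szeg\H{o} projector on the line, is globally well-posed in $H^s_+$ for every $s>0$ and every mass. All Sobolev norms grow more slowly than any power of time. In the critical space $L^2_+$, we show that the scattering threshold for the $L^2$-norm lies between $0.906\,\|R\|_{L^2}$ and $\|R\|_{L^2}$, where $R$ is the ground state of the usual quintic Schr\"odinger equation. The lower bound comes from a monotonicity formula between the centers of energy and of momentum, to which the projector contributes a square. The threshold equals $\|R\|_{L^2}$ unless it is attained by a smooth compact solution which is not a traveling wave.

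\bigskip
\noindent\textbf{Keywords}\quad Szeg\H{o} projector, $L^2$-critical Schr\"odinger equation, rough data, scattering threshold, monotonicity formula

\tableofcontents

\section{Introduction}

This paper concerns large solutions of the quintic focusing NLS--Szeg\H{o} equation
\begin{equation}\label{eq}
i\partial_tu+\partial_x^2u=-\Pi F(u),\qquad F(u)=|u|^4u,\qquad u(0)=u_0\in L^2_+ .
\end{equation}
Here $\hat f(\xi)=\int_\R e^{-ix\xi}f\dd x$, $D=-i\partial_x$, $\Pi=\mathbf 1_{D\ge0}$, $L^2_+=\Pi L^2(\R)$ and $H^s_+=H^s\cap L^2_+$. The flow conserves
\[
M(u)=\|u\|_{L^2}^2,\qquad P(u)=\|D^{1/2}u\|_{L^2}^2,\qquad E(u)=\tfrac12\|\partial_xu\|_{L^2}^2-\tfrac16\|u\|_{L^6}^6 ,
\]
and commutes with the scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$, which preserves the mass $M$.

Equation \eqref{eq} combines the projector of the Szeg\H{o} equation of G\'erard--Grellier \cite{GG} with the Schr\"odinger equation
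\begin{equation}\label{nls}
i\partial_tU+\partial_x^2U=-F(U).
\end{equation}
The ground state of \eqref{nls} is $R(x)=3^{1/4}\cosh(2x)^{-1/2}$, with $M(R)=\frac{\sqrt3\pi}2$. Up to symmetries, it is the only optimizer of the inequality
\begin{equation}\label{GN}
\|f\|_{L^6}^6\le\frac4{\pi^2}\|f\|_{L^2}^4\|\partial_xf\|_{L^2}^2,\qquad f\in H^1(\R)
\end{equation}
(Weinstein \cite{We}). Dodson \cite{Do} proved that every solution of \eqref{nls} with $M(U)<M(R)$ is global, belongs to $L^6(\R\times\R)$ and scatters. From the mass $M(R)$ on, smooth solutions of \eqref{nls} can blow up.

Sun \cite{Sun} observed that the momentum is coercive on the Hardy space. He deduced that every $H^1_+$ solution of \eqref{eq} is global and bounded in $H^1$, and he constructed stable traveling waves. Below $H^{1/2}_+$, the momentum is in general infinite and this mechanism gives no information. Our first result is that the projector nevertheless prevents blow-up in the whole subcritical range.

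\begin{thm}\label{gwp}
For every $s>0$, equation \eqref{eq} is globally well-posed in $H^s_+$, without restriction on the size of the data. For all $\alpha,\Lambda>0$, the solutions with $\|u_0\|_{H^s}\le\Lambda$ satisfy
\[
\|u(t)\|_{H^s}\le C(s,\alpha,\Lambda)(1+|t|)^{\alpha},\qquad\forall t\in\R .
\]
\end{thm}

We now turn to the long time behavior in the critical space.

\begin{defi}
A global solution scatters if $e^{-it\partial_x^2}u(t)$ converges in $L^2$ as $t\to+\infty$ and as $t\to-\infty$. The threshold $m_{\rm sc}$ is the supremum of the numbers $m$ such that every $u_0\in L^2_+$ with $M(u_0)<m$ gives a global solution which scatters.
\end{defi}

It is shown in \cite{Sun} that $0<m_{\rm sc}<M(Q^{(0)})$. Here $Q^{(0)}$ is a ground state for the restriction of \eqref{GN} to $H^1_+$, and $M(Q^{(0)})>M(R)$. The lower bound is that of the small data theory. The value of $m_{\rm sc}$, and its relation to $M(R)$, are posed there as an open problem. The obstacle pointed out in \cite{Sun} is that the Morawetz estimates used for \eqref{nls} rest on Galilean invariance, which $\Pi$ destroys. We are not aware of later progress on this problem.

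\begin{thm}\label{scat}
We have
\[
\sqrt5<m_{\rm sc}\le M(R),\qquad\text{and hence}\qquad 0.906\,\|R\|_{L^2}<\sqrt{m_{\rm sc}}\le\|R\|_{L^2}.
\]
Precisely, if $u_0\in L^2_+$ and $M(u_0)\le\sqrt5$, then the solution is global and scatters, and $\|u\|_{L^6(\R\times\R)}$ is bounded by an absolute constant. For every $m>M(R)$, there is a smooth solution of mass $m$ which scatters in neither time direction.
\end{thm}

The next theorem describes the only way in which $m_{\rm sc}$ could differ from $M(R)$.

\begin{thm}\label{alt}
If $m_{\rm sc}<M(R)$, then there exist a solution $u\in\bigcap_kC(\R;H^k_+)$ of mass $m_{\rm sc}$ and a Lipschitz function $x(t)$ such that $\{u(t,\cdot+x(t)):t\in\R\}$ is precompact in $H^1$. On the other hand, \eqref{eq} has no traveling wave $e^{i\omega t}Q(x-vt)$ with $Q\in H^1_+$ and $0<M(Q)\le M(R)$.
\end{thm}

\begin{rem}
We do not prove that $m_{\rm sc}=M(R)$. The endpoint $s=0$ of Theorem \ref{gwp} also remains open for large mass.
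\end{rem}

The proof of Theorem \ref{gwp} uses a truncated momentum, in the spirit of the $I$-method \cite{CKSTT}, and an induction on frequency modeled on the long time Strichartz estimates of Dodson \cite{Do}. We need to know that a fast wave crosses the large part of the solution essentially only once. Bilinear estimates of this type follow from local conservation laws; see Planchon--Vega \cite{PV}, Ifrim--Tataru \cite{IT} and Wang \cite{Wa}. For \eqref{eq}, the mass flux is non local and need not be integrable. We use instead the positive density $|D^{1/2}u|^2$, whose symbol vanishes at the singularity of $\Pi$.

The mass density is avoided in the proof of Theorem \ref{scat} as well. Set
\[
p=\im(\bar u\,\partial_xu),\qquad e=\tfrac12|\partial_xu|^2-\tfrac16|u|^6,\qquad
J(f)=\|D^{3/2}f\|_{L^2}^2-\tfrac13\|D^{1/2}(f^3)\|_{L^2}^2 .
\]
We shall prove a localized version of the formal identity
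\begin{equation}\label{formal}
\frac{\rm d}{{\rm d}t}\int_\R x\,(Pe-Ep)\dd x=PJ(u)-4E^2+\frac P{4\pi}\Big|\int_\R F(u)\dd x\Big|^2 ,
\end{equation}
and show that $PJ>4E^2$ when $M^2\le5$. The idea of comparing two such centers is due to Tao \cite{Tao} for the defocusing generalized KdV equation; see Kim--Kwon \cite{KK} for a non local model. The reduction to a compact solution follows Tao--Visan--Zhang \cite{TVZ} and Killip--Tao--Visan \cite{KTV}. As in Killip--Kwon--Shao--Visan \cite{KKSV}, equation \eqref{nls} governs the highly oscillating profiles. The regularity of the compact solution is obtained from estimates in exterior cones. This method was used by Zhang--Liu--Li \cite{ZLL} for the quintic KdV equation, and a related absorption argument appears in Zhang \cite{Zh}. Here it needs a time-dependent cutoff at the zero frequency.

Section \ref{s2} contains the proof of Theorem \ref{gwp}. In Section \ref{s3} we construct the minimal solution and prove that it is smooth. Section \ref{s4} is devoted to the monotonicity formula and Theorem \ref{scat}. The first appendix proves an elementary integral bound. The second one excludes traveling waves and completes the proof of Theorem \ref{alt}.

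\section{Global well-posedness for rough data}\label{s2}

\subsection{Local theory and notation}

Solutions belong to $C(I;L^2)\cap L^6_{\rm loc}(I;L^6)$ and satisfy the Duhamel formula. We write $L^p(I)$ for $L^p(I\times\R)$. Recall the Strichartz estimate
\[
\|v\|_{L^\infty(I;L^2)}+\|v\|_{L^6(I)}\lesssim\|v(t_0)\|_{L^2}+\|(i\partial_t+\partial_x^2)v\|_{L^{6/5}(I)} .
\]
Since $\Pi$ is bounded on $L^{6/5}$, the following facts have the same proofs as for \eqref{nls} (see \cite{Ca,TVZ}).
\begin{itemize}
\item[(L1)] Every $u_0\in L^2_+$ gives a unique maximal solution. If $\|e^{it\partial_x^2}u_0\|_{L^6(I)}$ is small, then the solution exists on $I$ and $\|u\|_{L^6(I)}\le2\|e^{it\partial_x^2}u_0\|_{L^6(I)}$. One may also prescribe a scattering state at $t=\pm\infty$.
\item[(L2)] Regularity and continuous dependence in $H^s$, $s\ge0$, persist on the lifespan. If the $L^6$-norm is finite up to one end of the lifespan, then this end is infinite and $u$ scatters there.
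\item[(L3)] Let $\tilde u$ be bounded in $L^\infty(I;L^2(\R))\cap L^6(I)$. If $\|\tilde u(0)-u_0\|_{L^2}$ and $\|i\partial_t\tilde u+\partial_x^2\tilde u+\Pi F(\tilde u)\|_{L^{6/5}(I)}$ are small in terms of this bound, then $u$ exists on $I$ and is close to $\tilde u$ in $L^\infty(I;L^2)\cap L^6(I)$.
\end{itemize}

Let $0\le\varphi\le1$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set $S_L=\varphi(D/L)$, $u^{>L}=u-S_Lu$ and $u_\lambda=(S_\lambda-S_{\lambda/2})u$ for dyadic $\lambda$.

In this section, $0<\sigma\le\frac18$ and $u$ is a solution with datum in $\bigcap_kH^k_+$, which is global by \cite{Sun}. Constants may depend on a bound for its mass. For a compact interval $I$, we define the scale invariant quantity
\[
B_L(I)=\sup_{y\in\R}\int_I\int_\R|u^{>L}(t,x)|^2|u(t,x+y)|^4\dd x\dd t .
\]
H\"older's inequality gives, for all $y_1,\dots,y_6$,
\begin{equation}\label{hold}
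\int_I\int_\R\prod_{k=1}^2|u^{>L}(t,x+y_k)|\prod_{k=3}^6|u(t,x+y_k)|\dd x\dd t\le B_L(I).
\end{equation}
Up to a constant, this bound survives when factors, or products of factors, are convolved with finite measures.

\subsection{A local law for the truncated momentum}

Fix a real even Schwartz function $\chi$ with spectrum in $[-\frac12,\frac12]$, $\chi(0)\neq0$ and $\int\chi^2=1$. Set
\[
\theta=\chi^2,\qquad\mu(\xi)=\xi_+^{1/2}\varphi(\xi/48),\qquad f=\mu(D)u,\qquad w=S_8u .
\]
The convolution kernel of $\mu(D)$ is integrable.

\begin{lem}\label{law}
We have
\[
\partial_t(\theta*|f|^2)+\partial_x\big(2\theta*\im(\bar f\partial_xf)+j\big)=r ,
\]
where $\|r\|_{L^1(I)}\lesssim B_1(I)$, and $|j|\le\kappa*|w|^5$ for a time-independent $\kappa$ with $\|\kappa\|_{L^1}\lesssim1$.
\end{lem}

\begin{proof}
By \eqref{eq}, the identity holds with $j=0$ and right-hand side $-2\im\mathcal N(u)$, where $\mathcal N(u)=\theta*\big(\overline{\mu(D)u}\,\mu(D)F(u)\big)$. We take $r=-2\im(\mathcal N(u)-\mathcal N(w))$.

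The difference $\mathcal N(u)-\mathcal N(w)$ is a sum of six multilinear terms. Each has one entry $u^{>8}$ and five entries equal to $u$ or $w$. Write $u=S_1u+u^{>1}$ and $w=S_1u+S_8u^{>1}$. If the five entries are $S_1u$, then the product has spectrum in $\{|\xi|\ge2\}$, and convolution with $\theta$ annihilates it. The other terms contain $u^{>1}$ at least twice, because $u^{>8}=(1-S_8)u^{>1}$. So \eqref{hold} bounds $r$.

On the spectra of $w$ and $F(w)$ we have $\mu(\xi)=\xi_+^{1/2}$. Hence
\[
\overline{\mu(D)w}\,\mu(D)F(w)=\overline{Dw}\,F(w)+D\,T(w,F(w)),
\]
where $T(w,g)=(2\pi)^{-2}\iint e^{ix(\eta-\xi)}b(\xi,\eta)\overline{\hat w(\xi)}\hat g(\eta)\dd\xi\dd\eta$ and, for $\xi>0$,
\[
b(\xi,\eta)=\frac{\xi^{1/2}}{\xi^{1/2}+\eta^{1/2}}\quad(\eta\ge0),\qquad b(\xi,\eta)=\frac{\xi}{\xi-\eta}\quad(\eta\le0).
\]
The first term is a flux of the required form, since $\im(\overline{Dw}F(w))=\frac16\partial_x|w|^6$.

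For $\xi\sim1$, decompose $b$ dyadically in $\eta$. On $|\eta|\sim\nu\le1$, $b-1$ is a smooth bump of size $\nu^{1/2}$. On $|\eta|\sim\nu\ge1$, $b$ is a smooth bump of size $\nu^{-1/2}$. Thus $b$, smoothly localized to $\xi\sim1$, is the Fourier transform of a function in $L^1(\R^2)$. By homogeneity, $|T(w_\lambda,g)|\le\|w_\lambda\|_{L^\infty}\,\kappa_\lambda*|g|$ with $\|\kappa_\lambda\|_{L^1}\lesssim1$. We sum over $\lambda\le32$, using $\|w_\lambda\|_{L^\infty}\lesssim\lambda^{1/2}$.
\end{proof}

Let $A\ge1$. In the next two statements, $\epsilon$ is small in terms of $A$ and the mass, constants may depend on $A$, and $I=[t_0,t_1]$ satisfies
\begin{equation}\label{hyp}
|I|\le\epsilon^{-A},\qquad\sup_{t\in I}\|u(t)\|_{\dot H^\sigma}^2\le\epsilon,\qquad B_1(I)\le\epsilon .
\end{equation}

\begin{lem}\label{kato}
Assume \eqref{hyp}. Let $\phi$ be smooth, with spectrum in $[200,+\infty)$, and let $i\partial_t\phi+\partial_x^2\phi=\Pi h$. Then
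\[
\sup_y\int_I\int_\R|\phi(t,x)|^2|u(t,x+y)|^4\dd x\dd t\lesssim\epsilon^{2/3}\big(\|\phi\|_{L^\infty(I;L^2)}^2+\|\phi\|_{L^6(I)}^2+\|\bar\phi h\|_{L^1(I)}\big).
\]
\end{lem}

\begin{proof}
Let $X$ be the sum in parentheses. For $V\ge0$, put $[V]=\sup_y\int_I\int|\phi(t,x)|^2V(t,x+y)\dd x\dd t$. Then $[\kappa*V]\le\|\kappa\|_{L^1}[V]$, and $g\mapsto[|g|^k]^{1/k}$ is a seminorm for $k\ge1$.

Set $\rho=\theta*|f|^2$ and $\rho_\phi=\theta*|\phi|^2$. With $g=\chi(\cdot-x)f$, we have
\[
\rho(x)=\|g\|_{L^2}^2,\qquad\theta*\im(\bar f\partial_xf)(x)=\langle Dg,g\rangle .
\]
Since $g$ has spectrum in $[-1,97]$, this gives $\theta*\im(\bar f\partial_xf)\le97\rho$. Bernstein's inequality for $g$ gives $|f|^2\lesssim\rho$, and then $\rho\lesssim\theta*\rho$. In the same way, $\theta*\im(\bar\phi\partial_x\phi)\ge199\rho_\phi$. Moreover,
\[
\partial_t\rho_\phi+2\partial_x\,\theta*\im(\bar\phi\partial_x\phi)=2\theta*\im(\bar\phi h),
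\]
because $\bar\phi(1-\Pi)h$ has spectrum in $(-\infty,-200]$.

We differentiate $\iint_{y<x}\rho_\phi(x)\rho(y)\dd x\dd y$ in time. By Lemma \ref{law} and $\int\rho\dd x\lesssim\epsilon$,
\[
\int_I\int\rho_\phi\,\rho\le\int_I\int\rho_\phi|j|+C\epsilon X .
\]
The same holds for every translate of $u$. Therefore
\begin{equation}\label{absorb}
[|f|^2]\lesssim[|w|^5]+\epsilon X .
\end{equation}
The function $\lambda^{1/2}w_\lambda$ is the convolution of $f$ with a kernel bounded in $L^1$, so $[|w_\lambda|^2]\lesssim\lambda^{-1}[|f|^2]$. Also $\|w_\lambda\|_{L^\infty}\lesssim\min(\lambda^{1/2},\epsilon^{1/2}\lambda^{3/8})$. Hence
\[
[|w_\lambda|^5]\lesssim\epsilon^{3/2}\lambda^{1/8}[|f|^2],\qquad[|w_\lambda|^4]\lesssim[|f|^2].
\]
The first bound can be summed over $\lambda\le32$ and absorbed in \eqref{absorb}. Thus $[|f|^2]\lesssim\epsilon X$. We sum the second bound over $\epsilon^A\lesssim\lambda\le32$. The lower frequencies contribute $O(\epsilon^{2A}|I|X)$ by Bernstein's inequality. So $[|w|^4]\lesssim\epsilon|\log\epsilon|^4X$. Finally, \eqref{hold} gives
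\[
[|u^{>8}|^4]\le\|\phi\|_{L^6(I)}^2\|u^{>8}\|_{L^6(I)}^4\lesssim\epsilon^{2/3}X.\qedhere
\]
\end{proof}

\begin{prop}\label{rec}
Under \eqref{hyp}, we have
\begin{align}
\sup_{t\in I}\|u^{>200}(t)\|_{L^2}^2&\lesssim\|u^{>200}(t_0)\|_{L^2}^2+B_1(I),\label{rec1}\\
B_{200}(I)&\lesssim\epsilon^{2/3}\big(\|u^{>200}(t_0)\|_{L^2}^2+B_1(I)\big).\label{rec2}
\end{align}
\end{prop}

\begin{proof}
The function $v=u^{>200}$ solves $i\partial_tv+\partial_x^2v=\Pi h$ with $h=-(1-S_{200})(F(u)-F(S_1u))$. By \eqref{hold}, $\|\bar vh\|_{L^1(I)}\lesssim B_1(I)$. This proves \eqref{rec1}.

We bound $\|v\|_{L^6(I)}$ by duality. For a test function $g$ with $\|g\|_{L^{6/5}(I)}\le1$, let
\[
\phi(t)=\int_t^{t_1}e^{i(t-t')\partial_x^2}\Pi(1-S_{200})g(t')\dd t' .
\]
The pairing of $g$ with the Duhamel term of $v$ has modulus
\[
\Big|\int_I\int\big(F(u)-F(S_1u)\big)\bar\phi\,\Big|\lesssim\int_I\int|u^{>1}|\big(|u|^4+|S_1u|^4\big)|\phi|\lesssim B_1(I)^{1/2},
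\]
by the Cauchy--Schwarz inequality, Lemma \ref{kato} and the Strichartz estimate for $\phi$. Hence $\|v\|_{L^6(I)}^2\lesssim\|v(t_0)\|_{L^2}^2+B_1(I)$. Lemma \ref{kato}, now applied to $v$, gives \eqref{rec2}.
\end{proof}

\subsection{Proof of Theorem \ref{gwp}}

\begin{proof}
Let $\sigma=\min(s,\frac18)$ and $\beta\ge1$, and let $u_0$ be smooth with $\|u_0\|_{H^s}\le\Lambda$. Constants depend on $s,\beta,\Lambda$, and $N$ is large in terms of them. We make the bootstrap assumption
\begin{equation}\label{boot}
T\le N^\beta,\qquad\sup_{0\le t\le T}\|u(t)\|_{\dot H^\sigma}\le N^\sigma .
\end{equation}
Set $L_k=200^kN^{1+\sigma}$ and $\epsilon_k=(N/L_k)^{2\sigma}$, so that $\epsilon_0=N^{-2\sigma^2}$. After the scaling which sends the frequency $L_k$ to $1$, the first two conditions of \eqref{hyp} hold with $\epsilon=\epsilon_k$ and some $A=A(\sigma,\beta)$. We claim that
\begin{equation}\label{claim}
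B_{L_k}(I)\le\epsilon_k\qquad\text{if }I\subset[0,T]\text{ and }|I|\le L_0^{-2}\epsilon_0^{-k/2}.
\end{equation}
The Bernstein and Strichartz inequalities give
\begin{equation}\label{sub}
\|e^{it\partial_x^2}g\|_{L^6([0,1])}\lesssim\|g\|_{\dot H^\sigma}.
\end{equation}
So, for $k=0$, (L1) yields $B_{L_0}(I)\lesssim\epsilon_0^3$. If \eqref{claim} holds for $k$, then \eqref{rec2} gives $B_{L_{k+1}}(I)\lesssim\epsilon_k^{5/3}$ on the same intervals. Since $B$ is subadditive in $I$, a union of $\lceil\epsilon_0^{-1/2}\rceil$ of them has $B_{L_{k+1}}\le C\epsilon_0^{1/6}\epsilon_k\le\epsilon_{k+1}$. This proves \eqref{claim}.

Put $b_k=B_{L_k}([0,T])$. There is $k_0=k_0(\sigma,\beta)$ such that \eqref{claim} applies to $[0,T]$ for $k\ge k_0$. Then \eqref{rec2} gives
\[
b_{k_0}\le1,\qquad b_{k+1}\le\epsilon_0^{1/2}\big(\|u_0^{>L_{k+1}}\|_{L^2}^2+b_k\big)\quad(k\ge k_0).
\]
Choose $k_1$, independent of $N$, with $\epsilon_0^{(k_1-k_0)/2}L_0^{2s}\le1$. As $200^{2s}\epsilon_0^{1/2}\le\frac12$, iteration yields $\sum_{k\ge k_1}L_k^{2s}b_k\lesssim1$. Let $K=L_{k_1+1}\sim N^{1+\sigma}$. We apply \eqref{rec1} at each scale $L_k$, $k\geq k_1$, and integrate Lemma \ref{law} at the scale $K$. For $t\le T$, we get
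\[
\|u^{>K}(t)\|_{H^s}\lesssim1,\qquad\|D^{1/2}S_Ku(t)\|_{L^2}^2\lesssim K^{1-2\sigma}+Kb_{k_1+1}\lesssim K^{1-2\sigma}.
\]
Interpolation with the mass gives $\|u(t)\|_{\dot H^\sigma}\lesssim K^{\sigma(1-2\sigma)}\lesssim N^{\sigma(1-\sigma)}$. This improves \eqref{boot}, which therefore holds with $T=N^\beta$.

We have also proved that $\|u(t)\|_{H^s}\lesssim K^s\lesssim N^{2s}$ for $t\le N^\beta$. Taking $\beta\ge2s/\alpha$ gives the stated bound. Negative times follow from the symmetry
\begin{equation}\label{PT}
u(t,x)\mapsto\bar u(-t,-x).
\end{equation}
By approximation and (L2), the bound holds on the lifespan of every $H^s_+$ solution. By \eqref{sub} and scaling, the local existence time depends only on the $H^s$-norm. So the solution is global.
\end{proof}

\section{Profile decomposition and the minimal solution}\label{s3}

Let $m_*$ be the supremum of the numbers $m$ such that the $L^6$-norms of the maximal solutions of mass at most $m$ are uniformly bounded. By (L1) and (L2), $0<m_*\le m_{\rm sc}$. The goal of this section is the following statement.

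\begin{thm}\label{crit}
If $m_*<M(R)$, then there exist a solution $u\in\bigcap_kC(\R;H^k_+)$ of mass $m_*$ and a Lipschitz function $x(t)$ such that $\{u(t,\cdot+x(t)):t\in\R\}$ is precompact in $H^1$.
\end{thm}

We assume $m_*<M(R)$ throughout the section.

\subsection{Compactness}

\begin{lem}\label{PS}
Let $u_n$ be maximal solutions with $\limsup M(u_n)\le m_*$, whose $L^6$-norms on $\{t\ge0\}$ and on $\{t\le0\}$ both tend to $+\infty$ (or are infinite). Then a subsequence of $u_n(0)$ converges in $L^2$, after translations and dilations.
\end{lem}

\begin{proof}
We use the linear profile decomposition of \cite{CK,BV}, in the form given in \cite{TVZ}. Along a subsequence,
\[
u_n(0)=\sum_{j\le l}g_n^je^{it_n^j\partial_x^2}\phi^j+r_n^l,\qquad g_n^j\phi=(\lambda_n^j)^{-1/2}e^{i\xi_n^jx}\phi\Big(\frac{x-x_n^j}{\lambda_n^j}\Big).
\]
The parameters are pairwise asymptotically orthogonal, and $t_n^j=0$ or $t^j_n\to\pm\infty$. Each $\phi^j$ is the weak limit of $e^{-it_n^j\partial_x^2}(g_n^j)^{-1}u_n(0)$. The mass decouples, and $\limsup_n\|e^{it\partial_x^2}r_n^l\|_{L^6(\R)}\to0$ as $l\to\infty$, the norm being taken in space-time.

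The function $(g_n^j)^{-1}u_n(0)$ has spectrum in $[-\lambda_n^j\xi_n^j,+\infty)$. After extraction, a nonzero profile is therefore of one of two types.
\begin{itemize}
\item[(a)] $\lambda_n^j\xi_n^j$ converges. We absorb the modulation into the profile, so that $\xi_n^j=0$ and $\phi^j\in L^2_+$. Let $U^j$ solve \eqref{eq} with datum, or scattering state, $\phi^j$ at time $\lim t_n^j$.
\item[(b)] $\lambda_n^j\xi_n^j\to+\infty$. Let $U^j$ be the corresponding solution of \eqref{nls}. It belongs to $L^6(\R\times\R)$ by Dodson's theorem.
\end{itemize}
Let $U_n^j$ be the image of $U^j$ under the associated symmetries. In case (b),
\[
\|(1-\Pi)F(U_n^j)\|_{L^{6/5}_{t,x}}=\|\mathbf 1_{D<-\lambda_n^j\xi_n^j}F(U^j)\|_{L^{6/5}_{t,x}}\to0 ,
\]
because these projectors tend strongly to $0$ on $L^{6/5}$.

Suppose that no profile of type (a) has mass $m_*$. Then every $U^j$ has finite $L^6$-norm, and $\sum_j\|U^j\|_{L^6_{t,x}}^6<\infty$ by the small data theory. Set $\tilde u_n^l=\sum_{j\le l}U_n^j+e^{it\partial_x^2}r_n^l$. By orthogonality, $\limsup_n\|\tilde u_n^l\|_{L^6_{t,x}}$ is bounded uniformly in $l$. Also $F(\tilde u_n^l)-\sum_{j\le l}F(U_n^j)\to0$ in $L^{6/5}_{t,x}$, as $n\to\infty$ and then $l\to\infty$. So (L3) bounds $\|u_n\|_{L^6_{t,x}}$, which is a contradiction.

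Hence there is a single profile, it is of type (a), and the remainder tends to $0$ in $L^2$. If $t_n^1\to\pm\infty$, then (L1) would bound $u_n$ in one time direction. Thus $t_n^1=0$.
\end{proof}

Let $\K$ be the set of data of mass $m_*$ whose maximal solution has infinite $L^6$-norm in both time directions. It is invariant under the flow. By Lemma \ref{PS} and (L3), it is nonempty, closed, and compact modulo translations and dilations.

For $u_0\in\K$, define $\tau(u_0)>0$ by $\|u\|_{L^6([-\tau,\tau])}=1$. By (L3), $\tau$ is continuous on $\K$. Along a solution in $\K$ with lifespan $I$, the function $\tau(t)=\tau(u(t))$ is $1$-Lipschitz and $\tau(t)<\operatorname{dist}(t,\partial I)$. There is a compact set $\K_0\subset\K$ such that
\begin{equation}\label{ap}
u(t,x)=\tau(t)^{-1/4}g_t\big(\tau(t)^{-1/2}(x-x(t))\big),\qquad g_t\in\K_0 .
\end{equation}
The image of $[-\frac12,\frac12]\times\K_0$ under the flow is compact. Hence
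\begin{equation}\label{lc}
|x(t')-x(t)|\lesssim\tau(t)^{1/2}\qquad\text{if }|t'-t|\le\tau(t)/2 .
\end{equation}

\begin{lem}\label{select}
Some solution in $\K$ satisfies
\begin{equation}\label{tau}
\tau(t)\gtrsim\min\big(1,\operatorname{dist}(t,\partial I)\big),\qquad\forall t\in I .
\end{equation}
\end{lem}

\begin{proof}
Take any solution in $\K$. Suppose first that, for every $n$, there is $t_n$ such that $\tau\ge\tau(t_n)/2$ on $I\cap\{|t-t_n|\le n\tau(t_n)\}$. A limit point of $g_{t_n}$ then gives a solution with $\tau\ge\frac12$.

Otherwise, there is $n$ such that each $t\in I$ has some $t'\in I$ with $|t'-t|\le n\tau(t)$ and $\tau(t')<\tau(t)/2$. Iterating, we get a sequence along which $\tau\to0$. It converges to a point of $\partial I$, at distance at most $2n\tau(t)$ from $t$.
\end{proof}

\subsection{Regularity}

\begin{prop}\label{reg}
A solution in $\K$ which satisfies \eqref{tau} has $u(0)\in H^k$ for every $k$.
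\end{prop}

We shall use the following kernel bound. Let $0\le m\le1$ be smooth, with $\|m^{(j)}\|_{L^1}\lesssim_j\delta^{1-j}$ for $j\ge1$. Assume that $m$ is supported in an interval on which $|x-2t\xi|\ge\Phi>0$. Then $n+1$ integrations by parts give
\begin{equation}\label{ker}
\Big|\int e^{ix\xi-it\xi^2}m(\xi)\dd\xi\Big|\lesssim_n\frac1\Phi\Big(\frac1{\delta\Phi}+\frac{|t|}{\Phi^2}\Big)^n .
\end{equation}

\begin{proof}[Proof of Proposition \ref{reg}]
We work on the forward lifespan $[0,T_+)$ and write $\jt t=1+t$. The solution has three properties:
\begin{gather}
\sup_{t\ge0}\|F(u)\|_{L^1([t,t+1]\cap I)}<\infty,\label{H1}\\
\sup_{0\le t<T_+}\|u(t)\|_{L^2(x>c\jt t)}\to0\quad\text{as }c\to+\infty,\label{H2}\\
e^{-it\partial_x^2}u(t)\rightharpoonup0\quad\text{as }t\to T_+ .\label{H3}
\end{gather}
Indeed, on an interval $I'\subset[t-\tau(t),t+\tau(t)]$, the bound $\|u\|_{L^5}^5\lesssim\|u\|_{L^6}^{9/2}$ gives $\|F(u)\|_{L^1(I')}\lesssim|I'|^{1/4}$. With \eqref{tau}, this proves \eqref{H1}. Next, \eqref{lc} and \eqref{tau} give $|x(t)|+\tau(t)^{1/2}\lesssim\jt t+\int_0^t\tau^{-1/2}\lesssim\jt t$. So \eqref{H2} follows from \eqref{ap}. Finally, along a sequence on which $\tau$ tends to $0$ or $+\infty$, the frequencies of $u$ leave every compact subset of $(0,+\infty)$. Along a sequence on which $\tau\sim1$, we have $t\to+\infty$ and the dispersive estimate applies. This proves \eqref{H3}.

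\medskip
\emph{Step 1. The solution belongs to $L^6(\Omega_c)$ for large $c$, where $\Omega_c=\{0\le t<T_+,\ x>c\jt t\}$.}

Let $\eta$ be a small absolute constant. Choose $c_0\ge1$ such that the supremum in \eqref{H2} is at most $\eta^5$. Fix $T<T_+$ and set $Y(c)=\iint_{\Omega_c\cap\{t\le T\}}|u|^6<\infty$. Let $c_0\le c<c+d\le c_0+1$.

Take a monotone smooth $m^+$, varying at scale $d$, which equals $0$ for $2\xi\le c+d/3$ and $1$ for $2\xi\ge c+2d/3$. Put
\[
m^0_t(\xi)=\varphi(10\jt t^{2/3}\xi),\qquad m_t^-=\mathbf 1_{\xi>0}(1-m^+-m^0_t).
\]
Then $u=(m^++m^-_t+m^0_t)(D)u$, and $\|m_t^0(D)u(t)\|_{L^6}^6\lesssim\jt t^{-4/3}$ is integrable in time. The symbols $m^+$ and $m_t^-$ are smooth and absorb $\Pi$. They have total variation at most $2$, so they are uniformly bounded multipliers on $L^6$.

Split $[0,T]$ into at most $1+\eta^{-6}Y(c)$ intervals $[t_1,t_2]$, on each of which the $L^6(\Omega_c)$-norm of $u$ is at most $\eta$. On such an interval, we express $m^+(D)u(t)$ by the Duhamel formula from $t_2$, and $m_t^-(D)u(t)$ by the Duhamel formula from $t_1$. We split the data and $F(u)$ into their parts inside and outside $\Omega_c$. By the Strichartz estimate, the inside parts contribute at most $C\eta^5$ in $L^6([t_1,t_2])$, with $C$ absolute.

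For the outside parts, let $x=(c+d)\jt t+X$ and $y=c\jt{t'}-X'$ with $X,X'\ge0$. Set $\varrho=X+X'+\max(\jt t,\jt{t'})$. If $t'\ge t$ and $\xi\in\operatorname{supp}m^+$, or if $t'\le t$ and $\xi\in\operatorname{supp}m_t^-$, then
\[
x-y-2(t-t')\xi\ge d\varrho/3 .
\]
We apply \eqref{ker} with $\delta=d\jt t^{-2/3}$ and $n=27$. The kernel is $O(d^{-55}\varrho^{-10})$. By \eqref{H1} and the conservation of mass, the outside parts are bounded pointwise by $C_ud^{-55}(X+\jt t)^{-9}$, whatever the interval. Summing over the intervals, we obtain
\[
Y(c+d)\le C\eta^{24}Y(c)+C_ud^{-330}.
\]
We fix $\eta$ such that $C\eta^{24}\le2^{-331}$ and iterate along $c_0+2^{-j}$. Since $Y(c_0)<\infty$, this bounds $Y(c_0+1)$ independently of $T$.

\medskip
\emph{Step 2. Decay of the high frequencies.}

Fix $k$ and a new small constant $\eta$, depending on $k$. Let $\Omega=\{0\le t<T_+,\ x>ct-4\}$. By Step 1, the local theory near $t=0$ and dominated convergence, $\|u\|_{L^6(\Omega)}\le\eta$ for some large $c$. Set
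\[
\Omega^j=\{0\le t<T_+,\ x>ct-4+(2-2^{-j})\jt t\},\qquad K_j=8^jK_0 .
\]
At time $t$, the set $\Omega^0$ is at distance $\jt t$ from the complement of $\Omega$. So we can choose $K_0\ge c+2$ such that $\|S_{K_j}u\|_{L^6(\Omega^0)}\lesssim\eta$ for all $j$.

The spectrum of $F(S_{K_j}u)$ lies below $6K_j$. With $m_j(\xi)=\mathbf 1_{\xi>0}(1-\varphi(\xi/K_{j+1}))$, property \eqref{H3} gives, as a weak limit,
\[
u^{>K_{j+1}}(t)=-i\int_t^{T_+}m_j(D)e^{i(t-t')\partial_x^2}\big(F(u)-F(S_{K_j}u)\big)(t')\dd t' .
\]
The part of the source inside $\Omega^j$ has $L^{6/5}$-norm $O(\eta^4\|u^{>K_j}\|_{L^6(\Omega^j)})$. Now let $(t,x)\in\Omega^{j+1}$ be at spatial distance $X$ from the boundary of this set, and let $(t',y)\notin\Omega^j$ with $t'\ge t$. On the support of $m_j$,
\[
x-y+2(t'-t)\xi\ge\Phi:=X+2^{-j-1}\jt t+K_j(t'-t)\gtrsim K_j^{-1/3}(X+\jt{t'}).
\]
By \eqref{ker} with $\delta=K_j$, the kernel is $O(\Phi^{-1}(K_j\Phi)^{-n})$ for every $n$. The bound \eqref{H1} also holds for $F(S_{K_j}u)$, uniformly in $j$. So the outside part contributes $O(K_j^{-k-2}(X+\jt t)^{-2})$ pointwise. Therefore $a_j=\|u^{>K_j}\|_{L^6(\Omega^j)}+\|u^{>K_j}(0)\|_{L^2(x>-2)}$ satisfies
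\[
a_{j+1}\le C\eta^4a_j+C_{u,k}K_j^{-k-2}.
\]
If $C\eta^4\le8^{-k-2}$, we conclude that $\|u^{>K_j}(0)\|_{L^2(x>-2)}\lesssim K_j^{-k-1}$. By \eqref{PT}, the same bound holds on $x<2$, and we may use a common $K_0$. Hence $u(0)\in H^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
The solution given by Lemma \ref{select} is smooth. By \cite{Sun}, it is global and bounded in $H^1$. Then \eqref{tau} reads $\tau\gtrsim1$. If $\tau(t_n)\to+\infty$, then \eqref{ap} and the $H^1$ bound would give $P(u(t_n))\to0$. This is impossible, as $P$ is conserved and positive. So $\tau\sim1$.

Let $\mathcal O\subset\K$ be the $L^2$-closure of $\{u(t,\cdot+y):t,y\in\R\}$. This set is invariant under the flow, bounded in $H^1$ and compact in $L^2$ modulo translations, and $\tau\sim1$ on it. The energy is lower semicontinuous on $\mathcal O$, so it attains its minimum. The set of minimizers is invariant under the flow. It is compact in $H^1$ modulo translations, since convergence in $L^2$ together with convergence of the energy implies convergence in $H^1$.

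Any solution in this set is smooth, by Proposition \ref{reg}. By \eqref{lc}, we may replace its center $x(t)$ by the linear interpolation of the values at integer times, which is Lipschitz.
\end{proof}

\section{The scattering threshold}\label{s4}

\subsection{An inequality on the Hardy space}

For $f\in H^1_+$, the quantity $J(f)$ is well defined in $(-\infty,+\infty]$.

\begin{prop}\label{ineq}
If $f\in H^1_+\setminus\{0\}$ and $M(f)^2\le5$, then $P(f)J(f)>4E(f)^2$.
\end{prop}

For $\xi\ge0$, we define
\[
z(\xi)=\sqrt\xi\,(\xi-1),\qquad W(\xi)=\begin{cases}e^{\xi-1},&\xi\le\frac72,\\ e^{5/2}\big(\frac23(\xi-2)\big)^{3/2},&\xi\ge\frac72 .\end{cases}
\]
The following lemma is proved in Subsection \ref{app1}.

\begin{lem}\label{int}
For $0<\omega\le\frac12$, we have $\displaystyle\mathcal I(\omega):=\frac\omega2\int_0^\infty\frac{W(\xi)\dd\xi}{(z(\xi)^2+\omega)^{3/2}}\le\frac98$.
\end{lem}

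\begin{proof}[Proof of Proposition \ref{ineq}]
We may assume $f\in H^{3/2}_+$. By \eqref{GN}, $E>0$, and we dilate $f$ so that $2E=P$. Suppose by contradiction that $PJ\le4E^2$. Then $J-4E+P\le0$, that is,
\[
\|D^{1/2}(D-1)f\|_{L^2}^2\le\tfrac13\langle(D-2)f^3,f^3\rangle .
\]
Let $\nu$ be the probability measure $|\hat f|^2{\rm d}\xi/(2\pi M)$, with moments $m_k$. Let $q=\int z^2\dd\nu=m_3-2m_2+m_1>0$. We have
\begin{equation}\label{contra}
3Mq\le\mathcal Q:=\frac1{2\pi}\int_0^\infty(\zeta-2)_+|\widehat{f^3}(\zeta)|^2\dd\zeta .
\end{equation}

\emph{Step 1. We show that $q<\frac14$.} Put $\ell=\|f\|_{L^6}^6/(3M)$. The normalization means $m_2=m_1+\ell$. Inequality \eqref{GN} for $e^{-im_1x}f$ gives $\ell\le\frac{20}{3\pi^2}(m_2-m_1^2)$. Hence $0<\ell\le2.1\,m_1(1-m_1)$.

As in \cite{Sun}, we apply the Cauchy--Schwarz inequality on the triangle $\xi_1+\xi_2+\xi_3=\zeta$, $\xi_j\ge0$, whose area in the variables $(\xi_1,\xi_2)$ is $\zeta^2/2$. Since $(\zeta-2)_+\zeta^2\le\zeta^3-2\zeta^2+\frac{32}{27}$, we obtain
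\[
\mathcal Q\le\frac{M^3}{8\pi^2}\int(\zeta-2)_+\zeta^2\dd\nu^{\otimes3}\le\frac{M^3}{8\pi^2}\Big(3q-3m_1+6m_1^2+6m_1^3+18m_1\ell+\frac{32}{27}\Big).
\]
The terms containing $m_1$ sum to at most $-3m_1+44m_1^2-32m_1^3$, which is less than $9.7$ on $[0,1]$. Thus $3q\le\frac5{8\pi^2}(3q+11)$, and $q<\frac14$.

\medskip
\emph{Step 2. We bound $\mathcal Q$ by a multiple of $q$.} For $\zeta=\xi_1+\xi_2+\xi_3$ with $\xi_j\ge0$, we claim that
\begin{equation}\label{tensor}
(\zeta-2)_+\le\tfrac32e^{-1/3}\prod_{j=1}^3W(\xi_j)^{2/3}.
\end{equation}
If all $\xi_j\le\frac72$, this is $y\le e^{y-1}$ with $y=\frac23(\zeta-2)$. Otherwise, let $\xi_j'=\min(\xi_j,\frac72)$ and $\zeta'=\sum\xi_j'\ge\frac72$. We have $W(\xi_j)^{2/3}=W(\xi_j')^{2/3}(1+\frac23(\xi_j-\xi_j'))$. So the right-hand side of \eqref{tensor} is at least $(\zeta'-2)(1+\frac23(\zeta-\zeta'))\ge\zeta-2$.

Define $g$ by $\hat g=W^{1/3}|\hat f|$. By \eqref{tensor}, $\mathcal Q\le\frac32e^{-1/3}\|g\|_{L^6}^6$. The sharp Hausdorff--Young inequality \cite{Be} reads
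\[
\|g\|_{L^6}^6\le\frac{36}{5^{5/2}}\Big(\int|\hat g|^{6/5}\frac{{\rm d}\xi}{2\pi}\Big)^5 .
\]
H\"older's inequality, with $\omega=2q<\frac12$, gives
\[
\Big(\int|\hat g|^{6/5}\frac{{\rm d}\xi}{2\pi}\Big)^5\le\Big(\int(z^2+\omega)|\hat f|^2\frac{{\rm d}\xi}{2\pi}\Big)^3\Big(\frac{\mathcal I(\omega)}{\pi\omega}\Big)^2=\frac{27}{4\pi^2}M^3q\,\mathcal I(\omega)^2 .
\]
Since $\frac32e^{-1/3}\cdot\frac{36}{5^{5/2}}\cdot\frac{27}{4\pi^2}<0.4734$, Lemma \ref{int} yields
\[
\mathcal Q\le0.4734\cdot5\cdot\tfrac{81}{64}\,Mq<2.996\,Mq .
\]
This contradicts \eqref{contra}.
\end{proof}

\subsection{Monotonicity formula}

\begin{prop}\label{rigid}
Let $u\in\bigcap_kC(\R;H^k_+)$ solve \eqref{eq}, and let $x(t)$ be Lipschitz. If $\{u(t,\cdot+x(t))\}$ is precompact in $H^1$ and $M(u)^2\le5$, then $u=0$.
\end{prop}

\begin{proof}
Assume $u\neq0$. Let $\psi$ be a Schwartz function with $\psi(0)=1$, such that $\hat\psi$ is real and supported in $[0,1]$. Set
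\[
\psi_n(t,x)=\psi\Big(\frac{x-x(t)}n\Big),\qquad a(t,x)=\int_{x(t)}^x|\psi_n(t,y)|^2\dd y .
\]
Then $|a|\lesssim n$, the spectrum of $a$ lies in $[-\frac1n,\frac1n]$, and $a_t=-\dot x\,a_x$. Write $F=F(u)$ and $G=(1-\Pi)F$, so that $u_t=i(u_{xx}+F-G)$. We have $\partial_te=\partial_x\re(\bar u_xu_t)-\re(\bar Gu_t)$. A direct computation gives, for almost every $t$,
\begin{align}
\frac{\rm d}{{\rm d}t}\int ap&=\int a_x\big(2|u_x|^2-\tfrac23|u|^6-\dot xp\big)-\tfrac12\int a_{xxx}|u|^2+\re\int\bar G(2au_x+a_xu),\label{dp}\\
\frac{\rm d}{{\rm d}t}\int ae&=\int a_x\big(\im(\bar u_xu_{xx})-|u|^4p-\dot xe\big)+\im\int\bar G(au_x)_x+\im\int a\,\bar G\,\Pi F .\label{de}
\end{align}

Let $t_n$ be any times at which these formulas hold. After extraction, $u(t_n,\cdot+x(t_n))\to f$ in $H^1$ and $\dot x(t_n)\to v$. We pass to the limit $n\to\infty$ at $t=t_n$.

The function $G$ is bounded in $L^2$ and has negative spectrum. So, in the last term of \eqref{dp} and in the second term of \eqref{de}, we may replace $u$ by $S_{1/n}u$. These terms are therefore $O(\|S_{1/n}u\|_{L^2})=o(1)$. Hence
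\begin{equation}\label{limp}
\frac{\rm d}{{\rm d}t}\int ap\to4E-vP .
\end{equation}
Next, $\Pi=\frac12(1+i\mathcal H)$, where the Hilbert transform $\mathcal H$ has kernel $\frac1{\pi(x-y)}$. Thus $\im(\bar G\,\Pi F)=\frac12\re(\bar F\,\mathcal HF)$, and
\[
\im\int a\,\bar G\,\Pi F=\frac1{4\pi}\iint\frac{a(x)-a(y)}{x-y}\,\overline{F(x)}F(y)\dd x\dd y\to\frac1{4\pi}\Big|\int F(f)\Big|^2\ge0 .
\]
Here we used that, after translation, $F$ converges in $L^1$, while the quotient is bounded and tends to $1$ locally uniformly.

Finally, $\psi_nu_x\in L^2_+$, and $\int a_x\im(\bar u_xu_{xx})=\|D^{1/2}(\psi_nu_x)\|_{L^2}^2+O(\frac1n)$. After translation, $\psi_nu_x\to f'$ in $L^2$. We use Fatou's lemma and the identity $3\int|f|^4\im(\bar ff')=\|D^{1/2}(f^3)\|_{L^2}^2$ to get
\[
\liminf\frac{\rm d}{{\rm d}t}\int ae\ge J(f)-vE .
\]
Let $\mathcal A_n(t)=\int a\,(Pe-Ep)\dd x$. The terms containing $v$ cancel, and Proposition \ref{ineq} gives
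\[
\liminf\mathcal A_n'(t_n)\ge PJ(f)-4E^2>0
\]
along the subsequence. The times $t_n$ were arbitrary. Hence, for some $n$, we have $\mathcal A_n'\ge\frac1n$ almost everywhere on $\R$. This is impossible, because $\mathcal A_n$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{scat}}

\begin{proof}
We have $\sqrt5<M(R)$. If $m_*\le\sqrt5$, then Theorem \ref{crit} contradicts Proposition \ref{rigid}. So $m_{\rm sc}\ge m_*>\sqrt5$, and the uniform bound follows from the definition of $m_*$.

Let $m>M(R)$. The multiple of $R$ with mass $m$ has negative energy. By density, there is $g$ with $\hat g\in C_c^\infty$, $M(g)=m$ and $E(g)<0$. For large $\xi$, the function $u_0=e^{i\xi x}g$ belongs to $\bigcap_kH^k_+$. The quantity $P^2/M-2E$, with $P=\langle Du,u\rangle$, is unchanged by modulation, so it is positive for $u_0$. For all $t$,
\[
\tfrac13\|u(t)\|_{L^6}^6=\|\partial_xu(t)\|_{L^2}^2-2E\ge P^2/M-2E>0 .
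\]
But a solution which is bounded in $H^1$ and scatters in one direction has $\|u(t)\|_{L^6}\to0$ in that direction.
\end{proof}

\section{Appendices}

\subsection{Proof of Lemma \ref{int}}\label{app1}

\begin{proof}
Let $\Psi_\omega(r)=\frac\omega2(r^2+\omega)^{-3/2}$, so that $\int_0^\infty2\Psi_\omega\dd r=1$. Put $\xi_1=\frac{25}{16}$, $r_1=z(\xi_1)=\frac{45}{64}$ and
\[
\Delta(r)=\int_{\{|z|\le r\}}W\dd\xi-2r,\qquad\mathcal T(\omega)=\int_{\xi_1}^\infty(W-2z')\Psi_\omega(z)\dd\xi .
\]
On $[0,1]$ we have $|z|\le z(\frac43)$. Hence $\{|z|\le r_1\}=[0,\xi_1]$, and an integration by parts gives
\begin{equation}\label{split}
\mathcal I(\omega)=1+\Psi_\omega(r_1)\Delta(r_1)-\int_0^{r_1}\Psi_\omega'\Delta\dd r+\mathcal T(\omega).
\end{equation}
The function $W-2z'$ is convex, negative at $\frac43$ and at $2$, and tends to $+\infty$. So it changes sign exactly once on $[\frac43,+\infty)$, at some $\xi_0>2$.

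\medskip
\emph{The part $\xi\le\xi_1$.} Since $z'\le\xi\le e^{\xi-1}$, we have $\Delta\ge0$ on $[0,z(\frac43)]$. For $\frac43\le\xi\le\xi_1$, the function $\Delta(z(\xi))=e^{\xi-1}-e^{-1}-2z(\xi)$ is decreasing. It is positive at $\frac32$, and $-0.0191<\Delta(r_1)<0$. So the second term of \eqref{split} is negative, and $\int_0^{r_1}\Delta_-r^{-2}\dd r<0.005$.

Let $h(k)=(e^k-1)/k$. We integrate by parts, using $\Delta(r)=O(r^2)$, and substitute $\xi=y^2$. Then $W{\rm d}\xi/|z|=2\big(|k|^{-1}+\operatorname{sgn}(k)h(k)\big){\rm d}y$ with $k=y^2-1$. The logarithmic divergence at $y=1$ cancels that of $\int2r^{-1}{\rm d}r$, and we find
\[
\int_0^{r_1}\frac{\Delta}{r^2}\dd r=2\log\frac{256}{135}+2\int_1^{5/4}h(y^2-1)\dd y-2\int_0^1h(y^2-1)\dd y-\frac{\Delta(r_1)}{r_1}.
\]
In the first integral we bound the convex integrand by its chord. In the second one we use $h(k)\ge1+\frac k2+\frac{k^2}6+\frac{k^3}{24}$. The right-hand side is at most $1.280+0.586-1.473+0.028=0.421$. Maximizing in $\omega$ gives $0\le-\Psi_\omega'(r)\le(\frac35)^{5/2}r^{-2}<0.279\,r^{-2}$. Thus
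\[
-\int_0^{r_1}\Psi_\omega'\Delta\dd r\le0.279\cdot0.426<0.119 .
\]

\emph{The part $\xi\ge\xi_1$.} For $\omega\le\frac12$, the ratio $\Psi_\omega/\Psi_{1/2}$ is nonincreasing on $(0,+\infty)$. Its value $\vartheta$ at $z(\xi_0)$ lies in $(0,1]$, since $\Psi_\omega(r)$ increases with $\omega$ for $\omega\le2r^2$. Hence $\mathcal T(\omega)\le\vartheta\,\mathcal T(\frac12)$. With $V=W(z^2+\frac12)^{-3/2}$, we have
\[
\mathcal T(\tfrac12)=\frac14\int_{\xi_1}^\infty V\dd\xi-1+\frac{45}{\sqrt{4073}} .
\]
For $\xi\le\frac72$ and $k=\xi-1$, the derivative $V''$ has the sign of
\[
k^4\big((2k-7)^2-6\big)+112k^3+34k^2-30k-5 .
\]
On $\frac12\le k\le\frac52$, this is at least $107k^3+34k^2-30k-5>0$. So $V$ is convex on $[\xi_1,\frac72]$. The trapezoidal rule with the upper bounds
\[
\begin{array}{c|cccccc}
\xi&25/16&7/4&2&5/2&3&7/2\\\hline
V(\xi)\le&1.770&1.171&0.688&0.296&0.168&0.116
\end{array}
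\]
gives $\int_{\xi_1}^{7/2}V<0.942$. For the rest, we put $y=1/(\xi-1)$ and use $\frac{1-y}{1+y}\le e^{-2y}$:
\[
\int_{7/2}^\infty V\dd\xi\le\int_{7/2}^\infty\frac W{z^3}\dd\xi\le e^{5/2}\big(\tfrac23\big)^{3/2}\int_0^{2/5}ye^{-3y}\dd y<0.249 .
\]
Thus $\mathcal T(\frac12)<\frac{1.191}4-0.2948<0.003$. By \eqref{split}, $\mathcal I(\omega)<1.122<\frac98$.
\end{proof}

\subsection{Traveling waves and the open problem of the exact threshold}

\begin{proof}[Proof of Theorem \ref{alt}]
If $m_{\rm sc}<M(R)$, then $m_*<M(R)$. The solution of Theorem \ref{crit} has $\inf_t\|u(t)\|_{L^6}>0$, so it does not scatter. Hence $m_{\rm sc}=m_*$, and the first assertion follows.

Now let $u=e^{i\omega t}Q(x-vt)$ be a traveling wave with $0<M\le M(R)$. Then
\begin{equation}\label{tw}
(\xi^2-v\xi+\omega)\hat Q(\xi)=\widehat{F(Q)}(\xi),\qquad\xi>0,
\end{equation}
and $Q$ is smooth. We apply \eqref{GN} to $e^{-iPx/M}Q$. This function is not an optimizer, because its Fourier transform vanishes on a half-line, whereas $\hat R$ is analytic. So $2EM>P^2$.

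Take the weight $a$ of Proposition \ref{rigid}, with $x(t)=vt$. Then $\int ap$ is constant, and \eqref{limp} gives $vP=4E$. Therefore $vM>2P$. Pairing \eqref{tw} with $\hat Q$, we also find $\omega M=\|Q'\|_{L^2}^2+\frac13\|Q\|_{L^6}^6>0$. By \eqref{tw}, $\hat Q$ has a limit $Z$ at $0^+$, and $\widehat{F(Q)}(0)=\omega Z$.

The quantity $\int a|u|^2$ is constant too. At $t=0$, with $G=(1-\Pi)F(Q)$, this gives
\[
0=\int a_x(2p-v|Q|^2)+2\im\int a\,\bar QG .
\]
The Fourier transform of $\bar QG$ vanishes for $\xi>0$, and equals $\frac{|\xi|}{2\pi}(\omega|Z|^2+o(1))$ as $\xi\to0^-$. The function $a$ is odd, $\hat a(\xi)=\widehat{a_x}(\xi)/(i\xi)$, and $\int_0^\infty\widehat{a_x}=\pi$. Hence $\int a\bar QG\to\frac{\omega|Z|^2}{4\pi i}$ as $n\to\infty$. We obtain
\[
2P-vM=\frac{\omega|Z|^2}{2\pi}\ge0 ,
\]
which contradicts $vM>2P$.
\end{proof}

We expect that $m_{\rm sc}=M(R)$. By Theorem \ref{alt}, this is equivalent to the validity of Proposition \ref{rigid} for all masses below $M(R)$.

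\end{document}
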